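\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\sn}{\mathfrak{S}_n}
\newcommand{\pr}{\mathrm{Prob}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\std}{\mathrm{std}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\QS}{\mathrm{QS}}

\newcounter{item}[section]
\renewcommand{\theitem}{\arabic{section}.\arabic{item}}
\newenvironment{theorem}
 {\par\medskip\refstepcounter{item}\textbf{\theitem\ Theorem.}\ \itshape}
 {\par\medskip}
\newenvironment{example}
 {\par\medskip\refstepcounter{item}\textbf{\theitem\ Example.}\ }
 {\par\medskip}

\begin{document}

\begin{center}
{\Large\bf Generalized Riffle Shuffles}\\[.05in]
{\Large\bf and Lexicographic Order}\\[.2in]
Claude. Autonomous unpublished manuscript
\end{center}

\section{Introduction.}

Let $I$ be a totally ordered alphabet whose letters $i$ have
probabilities $x_i\geq 0$, with $\sum x_i=1$. A \emph{random word}
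$a=a_1\cdots a_n$ has independent letters with this distribution, so
each word occurs with probability $x_a=x_{a_1}\cdots x_{a_n}$. Label
the positions of $a$ with $1,2,\dots,n$, taking smaller letters first
and equal letters from left to right. The labels form a permutation
$\std(a)\in\sn$, the \emph{standardization} of $a$. Stanley
\cite{stanley} calls the law of $\std(a)$ the
\emph{$\QS(x)$-distribution}. We write $\pr(w)$, or $\pr_x(w)$, for the
probability that $\std(a)=w$.

Order pairs lexicographically. The definition then says that
\begin{equation}\label{eq:rank}
 \std(a)(j)\ \mbox{is the rank of}\ (a_j,j)\ \mbox{among}\
 (a_1,1),\dots,(a_n,n).
\end{equation}

\begin{example}
If $a=25212$, then the pairs in increasing order are
$$ (1,4)<(2,1)<(2,3)<(2,5)<(5,2). $$
Thus $w=\std(a)=25314$, and the second coordinates spell
$w^{-1}=41352$. The first coordinates are forced to increase strictly
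just where the second coordinates decrease.
\end{example}

The same distribution arises from the biased riffle shuffles of
Diaconis, Fill, and Pitman \cite{d-f-p}, studied further by Fulman
\cite{fulman}. Cut a deck into packets of multinomially distributed
sizes $n_i$, and interleave the packets uniformly at random. Record
the packet from which each card of the new deck came. A word $a$ with
$n_i$ letters equal to $i$ is recorded with probability
$$ \left(n!\prod_i\frac{x_i^{n_i}}{n_i!}\right)
   \frac{\prod_i n_i!}{n!}=x_a, $$
and the new deck is then in the order $\std(a)$.

The main theorem of \cite{stanley}, Theorem~2.1 there, identifies
$\pr(w)$ with a fundamental quasisymmetric function. In
Section~\ref{sec2} we prove it in full generality by one chain of three
equalities, starting from (\ref{eq:rank}). The gain should not be
overstated. Stanley's proof is already only a few lines long. Ours
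makes its key step, the description of the words with a given
standardization, an immediate consequence of the definition. But it is
a streamlining of the known argument, and we have not found a proof of
this theorem that is simpler in substance. Stanley points out that the
result is equivalent to a lemma of Gessel and Reutenauer
\cite[Lemma~3.2]{ge-r}. Breaking ties by position is the basic device
of the theory of $P$-partitions \cite{mem}\cite{gessel}, and Fulman and
Petersen \cite{f-p} apply it systematically to card shuffling.

A larger simplification is possible for the eigenvalues of the
associated random walk \cite[Thm.~2.2]{stanley}. Stanley obtains them
from the theory of descent algebras \cite{g-r}\cite{k-l-t}, or
alternatively from the theorem of Bidigare, Hanlon, and Rockmore
\cite{b-h-r} on hyperplane arrangements. In Section~\ref{sec3} we
obtain them, with their multiplicities, by summing over one set in two
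ways. The only outside facts used in any of our proofs are the
orbit-stabilizer formula and Newton's identities.

\section{The QS-distribution and lexicographic order}
\label{sec2}

For $u=u_1\cdots u_n\in\sn$, let $D(u)=\{j\,:\,u_j>u_{j+1}\}$. Let
$\co(u)$ be the composition of $n$ whose partial sums, other than $n$,
are the elements of $D(u)$. The \emph{fundamental quasisymmetric
function} of this composition is
$$ L_{\co(u)}(x)=
   \sum_{\substack{a_1\leq\cdots\leq a_n\\
    a_j<a_{j+1}\ \mathrm{for}\ j\in D(u)}} x_{a_1}\cdots x_{a_n}. $$
The alphabet may be infinite. All series below have nonnegative terms,
so they may be rearranged freely.

\begin{theorem}\label{main}
For every $w\in\sn$ we have $\pr(w)=L_{\co(w^{-1})}(x)$.
\end{theorem}

\textbf{Proof.} Put $u=w^{-1}$, and let $a$ be a random word. Then
\begin{align*}
 \pr(w) &= \pr\bigl[(a_{u_1},u_1)<\cdots<(a_{u_n},u_n)\bigr]\\
        &= \pr\bigl[(a_1,u_1)<\cdots<(a_n,u_n)\bigr]
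         \;=\; L_{\co(u)}(x).
\end{align*}
The first equality is (\ref{eq:rank}). The second holds because the
letters are independent and identically distributed. The third holds
because $(a_j,u_j)<(a_{j+1},u_{j+1})$ means $a_j<a_{j+1}$ when
$j\in D(u)$, and $a_j\leq a_{j+1}$ otherwise. $\ \Box$

\medskip
Replacing pairs by triples gives the rule for composing two shuffles
\cite[Thm.~2.4]{stanley}, which we need in the next section. If $y$ is
a distribution on an ordered alphabet $J$, let $xy$ be the distribution
$(x_iy_j)$ on $I\times J$, ordered lexicographically. Permutations are
multiplied as functions, so $(uv)(j)=u(v(j))$.

\begin{theorem}\label{conv}
If $u$ and $v$ are independent, with laws $\QS(x)$ and $\QS(y)$
respectively, then $uv$ has law $\QS(xy)$.
\end{theorem}

\textbf{Proof.} Take independent random words $a$ and $b$ with letter
distributions $x$ and $y$. The word $c$ with $c_j=(a_j,b_j)$ is then a
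random word for $xy$. Put $v=\std(b)$, define a word $a'$ by
$a'_{v(j)}=a_j$, and put $u=\std(a')$. Conditionally on $b$, the word
$a'$ is a fixed rearrangement of $a$. Hence $u$ has law $\QS(x)$ and is
independent of $v$.

By (\ref{eq:rank}), the triples $(a_j,b_j,j)$ are in the same relative
order as the pairs $(a_j,v(j))=(a'_{v(j)},v(j))$. By (\ref{eq:rank})
again, the $j$th of these pairs has rank $u(v(j))$. Thus
$\std(c)=uv$. $\ \Box$

\medskip
\textsc{Note.} Theorem~\ref{conv} is stated for finite alphabets in
\cite{d-f-p}. The argument above spells out Fulman's proof
\cite[Prop.~1]{fulman}. The case of equal probabilities is due to Bayer
and Diaconis \cite[Lemma~1]{ba-di}.

\section{Eigenvalues of the QS-walk}
\label{sec3}

The \emph{$\QS(x)$-walk} on $\sn$ moves from $u$ to $uw$ with
probability $\pr_x(w)$. Let $M$ be its transition matrix. Put
$p_m(x)=\sum_i x_i^m$ and $p_\lambda=p_{\lambda_1}p_{\lambda_2}\cdots$,
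and let $\rho(\sigma)$ be the cycle type of $\sigma\in\sn$.

\begin{theorem}\label{eig}
We have
$$ \det(t-M)=\prod_{\sigma\in\sn}\bigl(t-p_{\rho(\sigma)}(x)\bigr). $$
That is, each partition $\lambda$ of $n$ contributes the eigenvalue
$p_\lambda(x)$, once for every permutation of cycle type $\lambda$.
\end{theorem}

\textbf{Proof.} Let $\sn$ act on words by permuting positions, and sum
$x_a$ over all pairs $(\sigma,a)$ such that $\sigma$ fixes $a$.

A given $\sigma$ fixes the words that are constant on its cycles, so it
contributes $p_{\rho(\sigma)}(x)$. On the other hand, the orbit of a
word $a$ contributes $n!\,x_a$, by the orbit-stabilizer formula. Each
orbit contains exactly one weakly increasing word, and these are the
words whose standardization is the identity. Hence
\begin{equation}\label{eq:count}
 n!\,\pr_x(\id)=\sum_{\sigma\in\sn}p_{\rho(\sigma)}(x).
\end{equation}

Now let $k\geq 1$, and let $x^{(k)}=xx\cdots x$ be the product
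distribution on $I^k$. By Theorem~\ref{conv}, each of the $n!$ diagonal
entries of $M^k$ equals $\pr_{x^{(k)}}(\id)$. Since
$p_m(x^{(k)})=p_m(x)^k$, equation (\ref{eq:count}) applied to $x^{(k)}$
gives
$$ \tr\,M^k=\sum_{\sigma\in\sn}p_{\rho(\sigma)}(x)^k. $$
So the $n!$ eigenvalues of $M$ and the $n!$ numbers
$p_{\rho(\sigma)}(x)$ have the same power sums. By Newton's identities
they have the same elementary symmetric functions, and are therefore
the roots of the same monic polynomial. $\ \Box$

\medskip
\textsc{Note.} The closest earlier proof known to us is that of
Athanasiadis and Diaconis \cite[\S3]{a-d}, from which the method of
computing traces of powers is taken. They treat all hyperplane walks,
working with the intersection poset and its M\"obius function, and
finish with Zaslavsky's formula for the number of regions. For the
QS-walk, the count (\ref{eq:count}) replaces all of this and gives the
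multiplicities directly as numbers of permutations.

Equation (\ref{eq:count}) is the classical expansion of the complete
symmetric function $h_n$ in power sums. Assaf, Diaconis, and
Soundararajan \cite[\S3]{a-d-s} use that expansion to compute the
$k$-step return probability, but quote the eigenvalues from the
literature. What we add is the remark that this return probability
already determines the spectrum. The matrix $M$ is also diagonalizable,
by a theorem of Brown and Diaconis \cite{br-d}. That fact is not part
of Stanley's statement, and it is neither used nor proved here.

\end{document}
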